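\documentclass[a4paper,english]{lipics-v2016}

\usepackage{hyperref}

\title{$K$-Best Solutions of MSO Problems from Three Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oh}{\mathcal O}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein and Kurz that, when a sum of weights is minimized over the solutions of a fixed monadic second-order formula, the $k$ best solution values on a graph of size $n$ and bounded treewidth can be computed in $\Oh(n+k\log n)$ time and space. The proof consists of three polynomial identities and a best-first search. It also produces the values in sorted order, with worst-case delay $\Oh(\log n)$, however large $k$ may be.
\end{abstract}

\section{Introduction}

The difficulty of listing the $k$ shortest paths between two vertices depends on whether a path may revisit a vertex. If it may, an implicit description of each path can be found in constant time after near-linear preprocessing~\cite{Eppstein}. If it may not, the classical algorithm of Yen~\cite{Yen} spends up to a linear number of shortest path computations on every path that it reports.

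Eppstein and Kurz~\cite{EK} closed most of this gap for graphs of bounded treewidth. Their theorem covers every problem whose feasible solutions are defined in \emph{monadic second-order logic} (MSO), which allows quantification over vertices, edges, and sets of either, and whose objective is a sum of weights. Simple paths, spanning trees, matchings, and Hamiltonian cycles are all examples. One optimal solution of such a problem can be found in linear time by dynamic programming~\cite{ALS,CM}. The theorem says that the values of the $k$ best solutions can be found in $\Oh(n+k\log n)$ time and space.

Their proof runs the dynamic program on a tree decomposition of logarithmic depth and turns it into a fully persistent data structure. This structure locates a vertex or edge on which the two best solutions disagree, and is then updated to force or forbid that feature. Partial solutions carry identifiers so that they can be tested for equality, and ties must be resolved consistently from one version to the next. The resulting tree of subproblems is searched either with a priority queue, at an additional cost of $\Oh(\log k)$ per solution, or with Frederickson's heap selection algorithm~\cite{Frederickson}, which avoids that cost but does not sort. The distinction matters because $k$ can be exponential in~$n$.

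The later ranked enumeration algorithms of which we are aware address different cases. Bourhis et al.~\cite{BGJR} and Gawrychowski, Manea and Schmid~\cite{GMS} treat MSO queries on words. Amarilli et al.~\cite{ABCM} treat trees by way of circuits, as we do, but do not allow free set variables. Tziavelis, Gatterbauer and Riedewald~\cite{TGR} treat dynamic programs on paths and trees, but list each solution explicitly and so pay for its full length.

In this paper, we prove the whole theorem without updating the dynamic program at all. We never search for a distinguishing feature, test partial solutions for equality, or use heap selection. The only data structures in the search are linked lists and one tournament tree. The conclusion is also slightly stronger: the values appear in sorted order, each after $\Oh(\log n)$ time in the worst case, and $k$ need not be known in advance.

Our method keeps two ingredients from Eppstein and Kurz, the shallow decomposition and the computation of second-best values. We view the dynamic program as a circuit for a polynomial that has one monomial per solution, and split the polynomial at each gate into its best monomial and a remainder. Three identities describe this splitting, and a best-first search that uses them as rewriting rules reaches each new solution in logarithmically many steps. The splitting is analogous to removing the empty word from a grammar, or the empty set from a circuit in unranked enumeration~\cite{ABJM}. The search follows the partitioning scheme of Murty~\cite{Murty} and Lawler~\cite{Lawler}, with penalties that play the role of Eppstein's sidetrack costs~\cite{Eppstein}. Because there are only $\Oh(n)$ penalties, we can keep one first-in first-out queue for each, as Orlin et al.~\cite{OMSW} do for shortest paths with few distinct edge lengths.

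\section{Preliminaries}

This section defines the problems and recalls the standard dynamic program for them. Nothing in it concerns ranking. As in~\cite{EK}, we work on a RAM that adds or compares two sums of weights in constant time. Such a sum, or a pointer, occupies one memory cell. We write $[r]=\{1,\ldots,r\}$.

\subsection{Linear MSO problems}

A graph $G$ may be directed, may have loops, parallel edges, or hyperedges of bounded order, and may carry vertex and edge labels from a fixed finite set. In particular, it may have a fixed number of distinguished vertices. Its \emph{elements} are its vertices and edges, and $n=|G|\ge 2$ is their number. We regard $G$ as a logical structure on these elements, with unary relations for the labels and for being a vertex, and binary relations ``$v$ is the $j$-th endpoint of $e$''.

Fix an MSO formula $\varphi(X_1,\ldots,X_r)$ with free set variables, in which we also allow counting predicates of the form $|X|\equiv p \pmod{p'}$. A \emph{solution} is a tuple $S=(S_1,\ldots,S_r)$ of sets of elements, which we identify with the set of pairs $\{(u,i)\mid u\in S_i\}$. It is \emph{feasible} if $G\models\varphi(S)$. The input includes an arbitrary real weight $c_i(u)$ for each pair $(u,i)$, and the \emph{value} of $S$ is $\sum_{(u,i)\in S}c_i(u)$. Since $\varphi$ can require $X_i$ to consist only of vertices or only of edges, this covers the class called LinCMS in~\cite{EK}. The task is to find the $k$ smallest values of feasible solutions, counted with multiplicity, or all of them if there are fewer than~$k$.

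\subsection{Shallow decompositions and tree automata}

A \emph{tree decomposition} assigns a \emph{bag} of vertices to each node of a tree, so that the endpoints of any edge share a bag and the bags containing any one vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of a graph is the least possible width. We rely on two classical results.
\begin{itemize}
\item For fixed $w$, given an $n$-vertex simple graph of treewidth at most $w$, one can construct in $\Oh(n)$ time a rooted binary tree decomposition with $\Oh(n)$ nodes, width $\Oh(w)$, and depth $\Oh(\log n)$ (Bodlaender~\cite{Bodlaender}; Bodlaender and Hagerup~\cite{BH}).
\item Consider ordered trees whose inner nodes have two children and a label from a finite alphabet $\Sigma$. The trees satisfying a given MSO sentence are exactly those accepted by some \emph{deterministic tree automaton} (Doner~\cite{Doner}; Thatcher and Wright~\cite{TW}). Such an automaton has a finite set $Q$ of states. It gives each leaf a fixed state $q_0$, computes the states of inner nodes bottom-up by a function $\delta\colon Q\times Q\times\Sigma\to Q$, and accepts according to the state of the root.
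\end{itemize}

\subsection{Circuits}

A \emph{circuit} is an acyclic network of \emph{gates}, one of which is the output gate $\out$. A gate is either an \emph{input}, holding a variable or the constant $1$, or the sum or product of two earlier gates. Each gate $g$ thus computes a nonzero polynomial $F_g$ with nonnegative integer coefficients, which we regard as a multiset of monomials. The \emph{height} of $g$ is the length of a longest path to it from an input. The \emph{size} of a circuit is its number of gates, and its \emph{depth} is the height of $\out$.

We use one variable $x_{u,i}$ of weight $c_i(u)$ for each pair $(u,i)$, and let the weight $c(m)$ of a monomial $m$ be the sum of the weights of its factors. The value of a solution $S$ is then the weight of $x^S=\prod_{(u,i)\in S}x_{u,i}$. The next lemma is the usual dynamic program~\cite{ALS,CM} in this notation. We include its proof for completeness.

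\begin{lemma}
\label{lem:circuit}
Fix $\varphi$ and $w$. Given a graph $G$ of treewidth at most $w$, in $\Oh(n)$ time we can either determine that no solution is feasible, or build a circuit of size $\Oh(n)$ and depth $\Oh(\log n)$ with $F_\out=\sum_{S\text{ feasible}}x^S$.
\end{lemma}
\begin{proof}
The incidence graph of $G$ has treewidth at most $w+1$: for each edge $e$, attach to a bag containing its endpoints a copy of that bag with $e$ added. Construct a shallow decomposition $T$ of the incidence graph, with bag sizes bounded by a constant $\beta$. Add leaves so that all inner nodes have two children and all leaves have empty bags.

Call an element \emph{new} at the highest node whose bag contains it. Working top-down, give each new element a color in $[\beta]$ not yet used in that bag. The elements of any one bag then have distinct colors. Let $\lambda(t)$ record which colors are present at node $t$, which of them are new, and which relations hold among their elements. The sets $N_t=\{(u,i)\mid u\text{ is new at }t,\ i\in[r]\}$ partition the pairs. We encode a solution $S$ by labeling each inner node $t$ with $(\lambda(t),S\cap N_t)$. When elements are written as their colors, these labels come from a fixed finite alphabet.

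Feasibility of $S$ is expressed by a fixed MSO sentence about this labeled tree. Indeed, an element can be named by its color $\gamma$ and the node $t$ where it is new, so a set of elements can be named by $\beta$ sets of nodes. The element $(t,\gamma)$ is in the bag of $t'$ exactly when there is a downward path from $t$ to $t'$ on which $\gamma$ is present but not new at every node after $t$. This condition is MSO-definable. A relation holds between elements exactly when some bag contains them and its label says so, and membership in $S_i$ can also be read from the labels. A counting predicate on $X$ is expressed by guessing, for each node, the residue of the number of members of $X$ that are new in its subtree, and checking the guesses locally.

Take a deterministic automaton for this sentence. Let $D_{t,q}$ be the sum of $x^S$ over those sets $S$ of pairs with elements new in the subtree of $t$ for which the automaton gives $t$ the state $q$. At a leaf, $D_{t,q}$ is $1$ if $q=q_0$ and $0$ otherwise. At a node with children $t_1$ and $t_2$,
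\[
D_{t,q}=\sum_{\substack{Y\subseteq N_t,\ q_1,q_2\in Q\\ \delta(q_1,q_2,(\lambda(t),Y))=q}} x^Y D_{t_1,q_1}D_{t_2,q_2},
\]
because each $S$ determines exactly one triple $(Y,q_1,q_2)$. The required polynomial is the sum of $D_{t,q}$ over the accepting states $q$ at the root $t$. We build these expressions bottom-up, omitting zero terms and using $\Oh(1)$ gates per node of $T$. If the final sum is empty, no solution is feasible.
\end{proof}

\section{Removing the best solution}
\label{sec:rules}

From now on we consider any circuit of size $s$ and depth $d$ with weighted variables. Our goal is to list the weights of the monomials of $F_\out$ in nondecreasing order.

For a polynomial $H$ with nonnegative coefficients, let $\mu(H)$ be the least weight of one of its monomials, with $\mu(0)=\infty$. There is no cancellation, so
\[
\mu(H+H')=\min\{\mu(H),\mu(H')\}\qquad\text{and}\qquad\mu(HH')=\mu(H)+\mu(H').
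\]
We single out one lightest monomial $o_g$ of each $F_g$. At an input, $o_g=F_g$. At a product gate $g=a\times b$, we take $o_g=o_ao_b$. At a sum gate $g=a+b$, we name the arguments so that $\mu(F_a)\le\mu(F_b)$, breaking a tie arbitrarily, and take $o_g=o_a$. The \emph{remainder} $R_g=F_g-o_g$ again has nonnegative coefficients, and it is zero at the inputs. None of these polynomials is ever written out. We compute only their least weights.

\begin{lemma}
\label{lem:rules}
The following identities hold:
\begin{align}
F_g&=o_g+R_g &&\text{for every gate $g$,}\label{eq:split}\\
R_g&=R_a+F_b &&\text{if $g=a+b$,}\label{eq:sum}\\
R_g&=R_aF_b+o_aR_b &&\text{if $g=a\times b$.}\label{eq:product}
\end{align}
All of the numbers $\mu(F_g)=c(o_g)$ and $\mu(R_g)$ can be computed in $\Oh(s)$ time.
\end{lemma}
\begin{proof}
The first identity defines $R_g$. The second is $F_a+F_b-o_a=(F_a-o_a)+F_b$, and the third is $F_aF_b-o_ao_b=(F_a-o_a)F_b+o_a(F_b-o_b)$. Applying $\mu$ to the operation at $g$, and to \eqref{eq:sum} or \eqref{eq:product}, gives the two numbers for $g$ in constant time from those for $a$ and $b$.
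\end{proof}

We call the $2s$ names $F_g$ and $R_g$ \emph{symbols}. Each symbol $Z$ that stands for a nonzero polynomial is the left side of exactly one of these identities. We write that identity as
\[
Z=A_Z+B_Z,
\]
ordering its two terms so that $\mu(A_Z)=\mu(Z)$. For $Z=F_g$ we always take $A_Z=o_g$, even in case of a tie. The \emph{penalty} of $Z$ is $\Delta_Z=\mu(B_Z)-\mu(Z)\ge 0$. It is finite exactly when $B_Z\ne0$.

\section{Searching the remaining solutions}
\label{sec:search}

A \emph{subproblem} is a nonzero formal product $m\,Z_1\cdots Z_\ell$ of a monomial $m$ and a stack of symbols, with $Z_1$ on top. Its \emph{key} is its least weight, $c(m)+\mu(Z_1)+\cdots+\mu(Z_\ell)$. To \emph{replace} the top symbol by a term of its identity, we pop it, multiply $m$ by the factor $o_g$ or $o_a$ if the term has one, and push the symbols of the term. For the term $R_aF_b$, we put $R_a$ above $F_b$.

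The algorithm maintains a \emph{pool} of subproblems, which at first contains only $1\cdot F_\out$. As long as the pool is nonempty, it performs the following \emph{round}.
\begin{enumerate}
\item Remove a subproblem $W$ of minimum key $\kappa$ from the pool.
\item While the stack of $W$ is nonempty, let $Z$ be its top symbol and perform one \emph{step}:
\begin{itemize}
\item if $B_Z\ne0$, add to the pool the subproblem obtained from $W$ by replacing $Z$ by $B_Z$;
\item in $W$ itself, replace $Z$ by $A_Z$.
\end{itemize}
\item Now $W$ is a single monomial. Report it by outputting $\kappa$.
\end{enumerate}

The purpose of \eqref{eq:split} is that a round can accept the best monomial of a gate in one step, without looking inside it. This is what keeps the rounds short.

\begin{lemma}
\label{lem:steps}
Each round has at most $2d+1$ steps.
\end{lemma}
\begin{proof}
Every stack has two properties: only its top symbol can be an $R$-symbol, and a symbol with $j$ symbols beneath it belongs to a gate of height at most $d-j$. Both hold initially. They are preserved because the only replacement that lengthens the stack turns $R_g$ into $R_aF_b$, with $a$ and $b$ lower than $g$, and every other replacement removes the top symbol or exchanges it for one of no greater height. Hence a stack has at most $d+1$ symbols.

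As long as the top symbol of $W$ is an $R$-symbol, each step puts a symbol of smaller height on top. So after at most $d$ steps the stack contains only $F$-symbols. From then on each step shortens it by one, since $A_{F_g}=o_g$.
\end{proof}

\begin{lemma}
\label{lem:correct}
The rounds output the weights of all monomials of $F_\out$, with their multiplicities, in nondecreasing order.
\end{lemma}
\begin{proof}
Since $Z=A_Z+B_Z$, the reported monomials, the current subproblem, and the subproblems in the pool always add up to $F_\out$. At the start of a round, therefore, $\kappa$ is the least weight of an unreported monomial. Since $\mu(A_Z)=\mu(Z)$, no step changes the key of $W$, so the monomial reported in this round has weight $\kappa$. Subproblems are nonzero, so the pool is empty after a round exactly when every monomial has been reported.
\end{proof}

We store a subproblem as the number $c(m)$ and a pointer to its stack. A stack is a singly linked list, each cell of which holds a symbol and the sum of $\mu$ over that symbol and those beneath it. Cells are never modified, so stacks can share their tails. A step then forms its subproblems and their keys in constant time, using only additions of weights. It remains to organize the pool, which may grow much larger than the circuit.

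\begin{lemma}
\label{lem:time}
After $\Oh(s)$ preprocessing time, each round can be performed in $\Oh(d+\log s)$ time.
\end{lemma}
\begin{proof}
Preprocess the circuit by Lemma~\ref{lem:rules}. Divide the pool into first-in first-out queues, one for the initial subproblem and one for each symbol. A step with top symbol $Z$ appends its new subproblem to the queue of $Z$. This subproblem has key $\kappa+\Delta_Z$, where $\Delta_Z$ is fixed and, by Lemma~\ref{lem:correct}, $\kappa$ never decreases. Thus every queue is sorted, and we need only find the minimum among at most $2s+1$ front keys.

Keep the nonempty queues in the leftmost leaves of a complete binary tree with $\Theta(s)$ leaves, in which each inner node points to an occupied leaf of least front key below it, if there is one. A round takes $W$ from the queue indicated by the root. If that queue becomes empty, the queue in the last occupied leaf moves into its place. A queue that becomes nonempty during the round takes the first free leaf, and appending to a nonempty queue does not change its front.

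By Lemma~\ref{lem:steps}, the changes are confined to the selected leaf and a block of $2d+2$ consecutive leaves. At the end of the round we recompute their ancestors, level by level. The block has at most $(2d+2)/2^i+2$ ancestors $i$ levels above it, so this takes $\Oh(d+\log s)$ time. The steps themselves take $\Oh(d)$ time.
\end{proof}

Together these lemmas give the theorem of Eppstein and Kurz, with sorted output.

\begin{theorem}
\label{thm:main}
Fix an MSO formula $\varphi$, possibly with counting predicates, and a number $w$. Given a weighted graph $G$ of treewidth at most $w$, after $\Oh(|G|)$ preprocessing time we can list the values of the feasible solutions in nondecreasing order, in worst-case time $\Oh(\log|G|)$ per value. In particular, for every $k$, the values of the $k$ best solutions can be computed in $\Oh(|G|+k\log|G|)$ time and space.
\end{theorem}
\begin{proof}
Unless no solution is feasible, Lemma~\ref{lem:circuit} gives a circuit with $s=\Oh(|G|)$ and $d=\Oh(\log|G|)$ whose output has exactly one monomial for each feasible solution, of weight equal to its value. Perform $k$ rounds, stopping early if the pool runs out. The output is correct by Lemma~\ref{lem:correct}. Lemma~\ref{lem:time} bounds the time, and therefore also the space.
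\end{proof}

A simple graph of bounded treewidth has linearly many edges, so for such graphs $|G|$ may be replaced by the number of vertices.

\section{Explicit solutions}

A solution may have $\Omega(n)$ elements, so the time bound above leaves no room to print it. However, the same algorithm can provide an implicit representation. The monomial $m$ of a subproblem is a product of monomials $o_g$, and we record their gates in a second linked list with shared tails. This adds constant time to each step.

\begin{corollary}
Within the bounds of Theorem~\ref{thm:main}, each value can be accompanied by a pointer from which a feasible solution of that value can be written out in $\Oh(|G|)$ time. Different rounds give different solutions.
\end{corollary}
\begin{proof}
Let $\sigma(g)$ be $1$ at an input, $1+\max\{\sigma(a),\sigma(b)\}$ if $g=a+b$, and $1+\sigma(a)+\sigma(b)$ if $g=a\times b$. Following the definition of $o_g$ lists its variables in $\Oh(\sigma(g))$ time. No replacement increases the sum of $\sigma$ over the gates in the two lists of a subproblem, so a reported monomial can be written out in $\Oh(\sigma(\out))$ time. In the circuit of Lemma~\ref{lem:circuit}, each node of $T$ has $\Oh(1)$ gates and each term of $D_{t,q}$ uses one polynomial from each child of $t$. Hence $\sigma(\out)=\Oh(|G|)$. The solutions are distinct because every monomial of $F_\out$ has coefficient one.
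\end{proof}

\end{document}
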